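\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\et}{\tilde{\epsilon}}

\title{Exact Results for Sequential Dominance in Neutrino Mass Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I replace the leading order estimates of sequential right-handed neutrino dominance by exact results, valid for any number of right-handed neutrinos and arbitrary complex couplings. Two linear inequalities are shown to be necessary and sufficient for a light spectrum to arise from see-saw contributions of given strengths. I derive optimal error bounds on the formulae for the mixing angles, and prove that the dominance expansion of the heaviest state converges whenever the dominant contribution exceeds the sum of the others. This threshold cannot be improved, and a second condition of the same kind gives convergence for all oscillation parameters. For three right-handed neutrinos I also prove a converse: a strong hierarchy without fine-tuning requires sequential dominance. Two examples are compared with current data.
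\end{abstract}

\section{INTRODUCTION}

The JUNO experiment \cite{juno} has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\,{\rm eV}^2$. In combination with accelerator data it favours normal ordering, with $\Delta m^2_{31}\approx2.509\times10^{-3}\,{\rm eV}^2$. The reactor angle is given by $\sin^2\theta_{13}\approx0.022$ \cite{nufit}. A standard explanation of a normal hierarchy with large mixing angles is sequential dominance, reviewed by King in \cite{review}. Its formulae are the first terms of an expansion whose parameter is not very small, so per cent level data call for control of the remainder.

This paper provides that control. I work with three active neutrinos and the tree-level type I see-saw formula. Radiative corrections and the symmetry origin of the couplings are not considered.

After fixing notation and recalling earlier work, I treat in turn the mass spectrum, the mixing angles, the convergence of the expansion and the question of naturalness, and end with two examples.

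\section{SEE-SAW MASSES AND MIXING}

Take $N$ right-handed neutrinos, in the basis where the charged lepton masses and the heavy Majorana masses $M_k>0$ are diagonal. Let $v_k\in\mathbb{C}^3$ be the $k$th column of the Dirac matrix $m_{LR}$ divided by $\sqrt{M_k}$, as in \cite{invariant}. The see-saw formula reads
\beq
m_{LL}=\sum_{k=1}^N v_kv_k^T .
\label{seesaw}
\eeq
The strength of each term is measured by its \emph{weight}
\beq
w_k=\|v_k\|^2,\qquad w_1\ge w_2\ge\dots\ge w_N .
\eeq
The weights are the washout parameters $\tilde m_k$ of leptogenesis. Their ordering is unrelated to that of the $M_k$. In the notation of \cite{review},
\beq
v_1=\frac{(d,e,f)^T}{\sqrt Y},\qquad
v_2=\frac{(a,b,c)^T}{\sqrt X},\qquad
v_3=\frac{(a',b',c')^T}{\sqrt{X'}} .
\eeq

The light masses $0\le m_1\le m_2\le m_3$ and the orthonormal columns $u_j$ of the MNS matrix satisfy
\beq
m_{LL}=\sum_{j=1}^3 m_ju_ju_j^T,\qquad m_{LL}u_j^*=m_ju_j .
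\label{takagi}
\eeq
For normal ordering the entries of $u_3$ have moduli $(s_{13},c_{13}s_{23},c_{13}c_{23})$, and $|U_{e1}|=c_{12}c_{13}$, where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Oscillation probabilities depend only on the $m_j^2$ and the projectors $P_j=u_ju_j^\dagger$. The angle between two complex directions is defined by $\cos\angle(x,y)=|x^\dagger y|/(\|x\|\,\|y\|)$. It obeys the triangle inequality.

\section{SEQUENTIAL DOMINANCE}

Dominance of one right-handed neutrino was proposed in \cite{k98}, extended to a large solar angle in \cite{k00}, and analysed with phases in \cite{k02,lms}. For $w_1\gg w_2\gg w_3$ and small $d$, the conclusions collected in \cite{review} are, ignoring phases,
\beq
m_1\ll m_2\ll m_3,\qquad
\tan\theta_{23}\approx\frac ef,\qquad
\tan\theta_{12}\approx\frac{a}{c_{23}b-s_{23}c},
\label{LO}
\eeq
together with the estimate $\theta_{13}\gtrsim m_2/m_3$.

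Antusch, Boudjemaa and King \cite{abk} later found the corrections of order $m_2/m_3$ and $m_1/m_3$. They took $N=3$, neglected $a'$ and $b'$, assumed small $\theta_{13}$, and tested the accuracy on numerical examples. The case $N=2$ can be solved in closed form \cite{bdhl,ir}. For general couplings and $N\ge3$ the leading order formulae remain in use \cite{fkv}, and I am not aware of a bound on their error.

Everything below is controlled by two ratios,
\beq
\ep=\frac{S}{w_1},\quad S=\sum_{k\ge2}w_k,\qquad\qquad
\et=\frac{\sum_{k<l,\ (k,l)\ne(1,2)}\|v_k\times v_l\|^2}{\|v_1\times v_2\|^2}.
\label{eps}
\eeq
The cross product involves no complex conjugation, and $v_1\times v_2\ne0$ is assumed whenever $\et$ appears. We shall see that the strong inequalities of sequential dominance can be replaced by $\ep<1$ and $\et<1$.

\section{THE MASS SPECTRUM}
\label{sec:mass}

The relation between weights and masses was studied by Engelhard, Grossman and Nir \cite{egn}, following the bound $w_k\ge m_1$ for $N=3$ \cite{fhy}. For $N=2$ they obtained $w_1+w_2\ge m_3+m_2$ and $w_1-w_2\le m_3-m_2$. For $N=3$ they gave several necessary conditions, among them
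\beq
w_2+w_3\ge\frac23\sum_jm_j-\frac23\Big(\sum_jm_j^2-\sum_{i<j}m_im_j\Big)^{1/2}.
\label{EGN}
\eeq

The complete answer for every $N$ is as follows. \emph{A given matrix $m_{LL}\neq0$ can be written in the form of Eq.~\ref{seesaw}, with prescribed weights $w_1\ge\dots\ge w_N\ge0$, if and only if}
\beq
m_1+m_2+|m_3-w_1|\le\sum_{k\ge2}w_k,\qquad m_1\le\sum_{k\ge3}w_k .
\label{spectrum}
\eeq

Necessity follows from Mirsky's inequality \cite{mirsky}. This states that the sum of the absolute differences between the ordered singular values of two matrices is at most the trace norm of their difference. The trace norm of $v_kv_k^T$ is $w_k$. Comparing $m_{LL}$ with $v_1v_1^T$, whose singular values are $(w_1,0,0)$, gives the first inequality. Comparing it with $v_1v_1^T+v_2v_2^T$, whose third singular value vanishes, gives the second.

For sufficiency we construct the columns. The case $N=1$ is immediate, so let $N\ge2$. The first inequality implies that $h=\frac12(\sum_kw_k-\sum_jm_j)\ge0$. Define $\eta$ by $(m_2+m_3)\sinh^2\eta=h$, and start from
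\begin{align}
v_1&=\sqrt{m_3}\cosh\eta\;u_3+i\sqrt{m_2}\sinh\eta\;u_2,\nonumber\\
v_2&=-i\sqrt{m_3}\sinh\eta\;u_3+\sqrt{m_2}\cosh\eta\;u_2,\qquad v_3=\sqrt{m_1}\,u_1,
\end{align}
with all other columns zero. (If $N=2$ then $m_1=0$, and $v_3$ is omitted.) These columns reproduce $m_{LL}$, and their weights are
\beq
g=(m_3+h,\ m_2+h,\ m_1,\ 0,\dots,0).
\eeq
The lists $g$ and $w$ have the same total. The condition $w_1\le g_1$ is equivalent to $m_1+m_2+w_1-m_3\le S$, and the condition $w_1+w_2\le g_1+g_2$ is the second inequality in Eq.~\ref{spectrum}. The remaining partial sums of $g$ equal the total. Hence $g$ majorises $w$.

By the Hardy--Littlewood--P\'olya lemma \cite{moa}, $w$ is then reached from $g$ in finitely many steps of the form
\beq
(g_k,g_l)\to\big(\tau g_k+(1-\tau)g_l,\ (1-\tau)g_k+\tau g_l\big),\qquad0\le\tau\le1 .
\eeq
Each step is realised by a real rotation of the pair $(v_k,v_l)$. Such a rotation preserves both $v_kv_k^T+v_lv_l^T$ and the sum of the two weights. At angle $\pi/2$ it exchanges the weights, so by continuity it passes through every intermediate value. This completes the proof.

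The use of plane rotations is borrowed from the usual proof of the Schur--Horn theorem. As a matrix question, this is a rank one case of Horn's problem for singular values, whose general solution is a recursively defined list of inequalities \cite{horn}. Here two inequalities suffice for all $N$.

Eq.~\ref{spectrum} replaces Eq.~\ref{EGN} by the optimal bound $w_2+w_3\ge m_1+m_2$, and is strictly stronger than the conditions of \cite{egn} taken together. For instance, masses $(0,9,50)$ meV and weights $(52,5,5)$ meV pass all their inequalities between weights and masses, but violate Eq.~\ref{spectrum}.

For $\ep<1$ we may use $|m_3-w_1|\ge\ep(w_1-m_3)$ and $|m_3-w_1|\ge w_1-m_3$ in Eq.~\ref{spectrum}, which gives
\beq
\frac{m_1+m_2}{m_3}\le\ep,\qquad m_3-m_2\ge w_1-S>0 .
\label{hier}
\eeq
The first bound is attained for orthogonal columns. An inverted spectrum would make its left side exceed $0.98$, so any smaller $\ep$ forces normal ordering. We assume normal ordering whenever the angles $\theta_{ij}$ are used.

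\section{THE ATMOSPHERIC AND REACTOR ANGLES}
\label{sec:atm}

At leading order $u_3$ points along $n=v_1/\sqrt{w_1}$. The exact statement is this. \emph{Fix $v_1$ and the weights, with $\ep<1$. As the directions of the other columns vary, the direction of $u_3$ fills exactly the region}
\beq
\angle(u_3,v_1)\le\phi\equiv\tfrac12\arcsin\ep .
\label{cap}
\eeq

The bound adapts the $\sin2\theta$ argument of Davis and Kahan \cite{dk} to a Majorana matrix. Put $\gamma=\angle(u_3,n)$, and choose a unit vector $t$ orthogonal to $u_3$ with $|t^\dagger n|=\sin\gamma$. Since $t^\dagger m_{LL}u_3^*=0$,
\beq
w_1\sin\gamma\cos\gamma=\Big|\sum_{k\ge2}(t^\dagger v_k)(u_3^\dagger v_k)\Big|
\le\frac12\sum_{k\ge2}\big(|t^\dagger v_k|^2+|u_3^\dagger v_k|^2\big)\le\frac S2 .
\eeq
Thus $\sin2\gamma\le\ep$. Now scale the sub-dominant columns up from zero. By Eq.~\ref{hier} the mass $m_3$ stays non-degenerate, so $\gamma$ varies continuously from $0$. It never reaches $\pi/4$, and Eq.~\ref{cap} follows.

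To reach every point of the region, take any unit vector $t$ orthogonal to $n$ and set
\beq
v_k=\sqrt{w_k}\,(\cos\psi\;n+\sin\psi\;t),\qquad k\ge2 .
\label{parallel}
\eeq
In the basis $(n,t)$ the mass matrix is a real positive semi-definite $2\times2$ matrix. Its heavier eigenvector is $\cos\gamma\;n+\sin\gamma\;t$ with $2\gamma=\arg(1+\ep e^{2i\psi})$. This argument takes every value in $[0,\arcsin\ep]$, as required.

In terms of mixing angles, define
\beq
\tan\theta_{23}^0=\frac{|e|}{|f|},\qquad\tan\theta_{13}^0=\frac{|d|}{\sqrt{|e|^2+|f|^2}} .
\eeq
For given moduli of the entries, $|u_3^\dagger n|$ is largest when their phases agree. Hence a pair $(\theta_{13},\theta_{23})$ can occur if and only if
\beq
s_{13}s_{13}^0+c_{13}c_{13}^0\cos(\theta_{23}-\theta_{23}^0)\ge\cos\phi .
\label{region}
\eeq

\section{THE SOLAR ANGLE}
\label{sec:sol}

For $N=2$ it is well known that $u_1^*$ is proportional to $v_1\times v_2$. To go beyond this case we use the cofactor matrix of $m_{LL}$. The Cauchy--Binet formula applied to Eq.~\ref{seesaw} gives
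\beq
{\rm cof}\,m_{LL}=\sum_{k<l}(v_k\times v_l)(v_k\times v_l)^T .
\label{dual}
\eeq
This is again a see-saw sum, and its dominance ratio is $\et$. The same formula applied to Eq.~\ref{takagi} shows that its ``masses'' are $m_2m_3\ge m_1m_3\ge m_1m_2$. The largest belongs to $u_2\times u_3$, which is $u_1^*$ up to a phase.

Eqs.~\ref{spectrum}, \ref{hier} and \ref{cap} therefore apply to Eq.~\ref{dual}. \emph{For $\et<1$,}
\beq
\left|\frac{m_2m_3}{\|v_1\times v_2\|^2}-1\right|\le\et,\qquad
\frac{m_1}{m_2}+\frac{m_1}{m_3}\le\et,
\label{dualmass}
\eeq
\beq
\angle(u_1^*,v_1\times v_2)\le\tilde\phi\equiv\tfrac12\arcsin\et .
\label{dualcap}
\eeq

The function $\tilde\phi$ cannot be lowered. To see this, take $N=3$ with $v_1$ along the $\tau$ axis. Place real $v_2,v_3$ in the $e$--$\mu$ plane, in the extremal configuration of Section~\ref{sec:atm}. The angle in Eq.~\ref{dualcap} is then $\frac12\arcsin(w_3/w_2)$, while $\et\to w_3/w_2$ as $w_1\to\infty$.

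Let $\Theta$ and $\Theta^0$ be the angles which $u_1^*$ and $v_1\times v_2$ make with the electron axis. The triangle inequality gives
\beq
|\Theta-\Theta^0|\le\tilde\phi,\qquad
\cos\Theta=c_{12}c_{13},\qquad
\cos\Theta^0=\frac{|ec-fb|}{\|(d,e,f)\times(a,b,c)\|} .
\label{solar}
\eeq
For $d=0$ this means
\beq
\tan\Theta^0=\frac{|a|\sqrt{|e|^2+|f|^2}}{|fb-ec|},
\eeq
which for real couplings is the solar formula in Eq.~\ref{LO}, evaluated at $\theta_{23}^0$. Read as a formula for $\Theta$, it receives no corrections at any order in $w_2/w_1$, and all further right-handed neutrinos together shift it by at most $\tilde\phi$.

\section{CONVERGENCE TO ALL ORDERS}
\label{sec:conv}

The dominance expansion is obtained by replacing $M_k$ by $M_k/z_k$ for $k\ge2$, expanding in the $z_k$, and setting $z_k=1$. The general tool for such series is Kato's estimate \cite{kato}. For Hermitian $H_0+zH_1$, the series for a simple eigenvalue at distance $\delta$ from the rest of the spectrum converges for $|z|<\delta/(2\|H_1\|)$. For the $6\times6$ matrix with off-diagonal blocks $m_{LL}$ and $m_{LL}^\dagger$ one has $\delta=w_1$ and $\|H_1\|\le S$. In terms of the weights this guarantees convergence only for $\ep<1/2$, which excludes the realistic value $\ep\approx0.56$ found in Section~\ref{sec:ex}.

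The true range is twice as large. Let
\beq
S(z)=\sum_{k\ge2}|z_k|w_k,\qquad{\cal D}=\{z\in\mathbb{C}^{N-1}:S(z)<w_1\}.
\eeq
\emph{The mass $m_3$ and the projector $P_3$ extend from real $z_k\ge0$ to holomorphic functions on $\cal D$, where $m_3$ has no zeros. Their Taylor series converge absolutely throughout $\cal D$, and hence at the physical point whenever $\ep<1$.}

\subsection{The basic inequality}

Choose a flavour basis in which $v_1=\sqrt{w_1}\,(1,0,0)^T$. Write $v_k=\sqrt{w_k}\,(\alpha_k,\beta_k)$, with $\beta_k\in\mathbb{C}^2$ and $|\alpha_k|^2+\|\beta_k\|^2=1$. The continuations of $m_{LL}$ and $m_{LL}^*$ to complex $z$ are
\beq
A=v_1v_1^T+\sum_{k\ge2}z_kv_kv_k^T,\qquad
B=v_1^*v_1^\dagger+\sum_{k\ge2}z_kv_k^*v_k^\dagger .
\eeq
The eigenvector equation and its conjugate become
\beq
A\binom1y=\lambda\binom1x,\qquad B\binom1x=\lambda'\binom1y,
\label{pair}
\eeq
with independent $x,y\in\mathbb{C}^2$. Put $\kappa=\|x\|\,\|y\|$ and $\sigma=\|y\|^2$. We claim that for $z\in\cal D$ every solution with $\kappa\le1$ satisfies
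\beq
|\lambda|(1-\kappa^2)\ge(1+\sigma)\big(w_1-S(z)\big).
\label{key}
\eeq

If $y=0$ then $\lambda=w_1+\sum_{k\ge2}z_kw_k\alpha_k^2$, and the claim is clear. Otherwise let $\xi_k=x^\dagger\beta_k$ and $\zeta_k=y^T\beta_k$. Multiply the first of Eqs.~\ref{pair} by the row $(1,-\sigma x^\dagger)$ and the second by the row $(\sigma,-y^\dagger)$:
\begin{align}
\lambda(1-\kappa^2)&=w_1+\sum_{k\ge2}z_kw_k(\alpha_k-\sigma\xi_k)(\alpha_k+\zeta_k),\label{row1}\\
0&=\sigma w_1+\sum_{k\ge2}z_kw_k\big[(\sigma\alpha_k-\zeta_k)(\alpha_k+\xi_k)\big]^* .\label{row2}
\end{align}
The rows are chosen so that cross terms cancel when the two sums are estimated together. Dropping the index $k$,
\begin{align}
&|\alpha-\sigma\xi|\,|\alpha+\zeta|+|\sigma\alpha-\zeta|\,|\alpha+\xi|\nonumber\\
&\quad\le\tfrac12\big(|\alpha-\sigma\xi|^2+|\alpha+\zeta|^2+\sigma^{-1}|\sigma\alpha-\zeta|^2+\sigma|\alpha+\xi|^2\big)\nonumber\\
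&\quad=(1+\sigma)\big(|\alpha|^2+\tfrac12\sigma|\xi|^2+\tfrac12\sigma^{-1}|\zeta|^2\big)\ \le\ 1+\sigma .
\end{align}
The last step uses $\sigma|\xi|^2\le\kappa^2\|\beta\|^2$ and $|\zeta|^2\le\sigma\|\beta\|^2$. Solving Eqs.~\ref{row1} and \ref{row2} for $w_1$ and $\sigma w_1$, and adding moduli, we find
\beq
(1+\sigma)w_1\le|\lambda|(1-\kappa^2)+(1+\sigma)S(z),
\eeq
which is Eq.~\ref{key}.

In particular $\kappa=1$ is impossible. The lower components of the first of Eqs.~\ref{pair} also give $|\lambda|\,\|x\|\le S(z)\sqrt{1+\sigma}$. The whole argument is symmetric under $(A,x,\lambda)\leftrightarrow(B,y,\lambda')$. Hence every solution with $\kappa\le1$ obeys
\beq
\kappa<1,\qquad|\lambda|,|\lambda'|\ge w_1-S(z),\qquad\|x\|,\|y\|\le\frac{S(z)}{w_1-S(z)} .
\label{apriori}
\eeq

\subsection{Existence and analyticity}

Eliminate $\lambda$ and $\lambda'$ using the top components of Eqs.~\ref{pair}. The lower components then read $F_z(x,y)=0$, for a polynomial map $F_z:\mathbb{C}^4\to\mathbb{C}^4$ with $F_0(x,y)=-w_1(x,y)$. Fix $z\in\cal D$, and let $\Omega$ be the bounded open set defined by $\kappa<1$ and $\|x\|,\|y\|<w_1/(w_1-S(z))$. By Eq.~\ref{apriori}, $F_{\tau z}$ has no zero on the boundary of $\Omega$ for $0\le\tau\le1$. The Brouwer degree of $F_z$ on $\Omega$ therefore equals that of $F_0$, which is one.

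We now use a standard fact \cite{degree}. A holomorphic map with no zeros on the boundary of a bounded open set has finitely many zeros inside. Each contributes a positive integer to the degree, and contributes one only if its Jacobian is invertible. So Eqs.~\ref{pair} have exactly one solution with $\kappa\le1$, and its Jacobian is invertible. By uniqueness and the implicit function theorem, $x$, $y$, $\lambda$ and $\lambda'$ are holomorphic on all of $\cal D$.

It remains to identify this solution. For real $z_k\ge0$ we have $B=A^*$, so $(y^*,x^*)$ is also a solution. Uniqueness gives $y=x^*$ and $\lambda'=\lambda^*$. Thus $(1,x)$ is a mass eigenvector, with mass $|\lambda|$. Along the ray $\tau z$ this mass is continuous and starts at $m_3=w_1$. It remains equal to $m_3$, because $m_3>m_2$ by Eq.~\ref{hier}. Therefore
\beq
m_3=\sqrt{\lambda\lambda'},\qquad P_3=\frac1{1+y^Tx}\binom1x\big(1,\ y^T\big).
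\eeq
Both expressions are holomorphic on the convex set $\cal D$, since $\lambda\lambda'\ne0$ and $|y^Tx|\le\kappa<1$. Finally, $\cal D$ is a union of polydiscs centred at the origin, so the Taylor series converge absolutely on it. This completes the proof.

\subsection{Remainders and optimality}

Set all $z_k=z$, and let $m_3^{(\ell)}$ and $x^{(\ell)}$ be the coefficients of $z^\ell$. For $|z|<1/\ep$ we have $|m_3|\le2w_1$, because $\lambda\lambda'$ is an eigenvalue of $AB$ and $\|A\|,\|B\|\le2w_1$. Eq.~\ref{apriori} gives $\|x\|\le\ep|z|/(1-\ep|z|)$. Cauchy's estimate, on circles with $\ep|z|\to1$ and $\ep|z|\to1-1/\ell$ respectively, then yields
\beq
|m_3^{(\ell)}|\le2w_1\ep^\ell,\qquad\|x^{(\ell)}\|\le3\ell\,\ep^\ell\qquad(\ell\ge1).
\label{coeff}
\eeq
Summing these bounds controls the remainder at any order.

The prefactors in Eq.~\ref{coeff} are conservative, but the rate $\ep^\ell$ is optimal for every choice of weights. The columns in Eq.~\ref{parallel}, with $0<\psi<\pi/2$, give
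\beq
m_3=\frac{w_1}2\Big(1+\ep z+\sqrt{1+2\ep z\cos2\psi+\ep^2z^2}\Big).
\eeq
This has branch points at $z=-e^{\pm2i\psi}/\ep$, so its series diverges at $z=1$ for every $\ep>1$.

\subsection{The full sequential expansion}

To expand in both steps of the hierarchy, put $z_2=p$ and $z_k=pq$ for $k\ge3$. The corrections studied in \cite{abk} arise from the lowest orders of this expansion. \emph{If $\ep<1$ and $\et<1$, the double series in $p$ and $q$ for $m_1^2$, $m_2$, $m_3$ and all three $P_j$ converge absolutely at $p=q=1$.}

For $m_3$ and $P_3$ this has been shown. In $p^{-1}{\rm cof}\,m_{LL}$ the term $(1,2)$ of Eq.~\ref{dual} has coefficient $1$, and the others have coefficients $q$, $pq$ or $pq^2$. The result above, applied to this see-saw sum, makes $P_1$ and $m_2m_3/p$ holomorphic on a bidisc of radius greater than one, where $m_2m_3/p$ has no zeros. It follows that $m_2=(m_2m_3)/m_3$ and $P_2=1-P_1-P_3$ are holomorphic on such a bidisc. So is $m_1^2=|\det m_{LL}|^2/(m_2m_3)^2$, because its numerator is a polynomial in real $p,q$ which is divisible by $p^4$.

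\section{NATURALNESS}

The case made in \cite{review} is that dominance is sufficient for a hierarchy without tuning. Tuning has since been discussed in terms of the orthogonal matrix of Casas and Ibarra \cite{ci}, for example in \cite{lms,dibari}. We now show that for $N=3$ dominance is also necessary, when tuning is measured as follows.

Let $0<m_1<m_2<m_3$. Perturb the columns by a small relative amount $\rho$, where $\rho^2=\sum_k\|\delta v_k\|^2/w_k$. To first order $\delta m_j=2\,{\rm Re}\sum_k(u_j^\dagger\delta v_k)(u_j^\dagger v_k)$. By the Cauchy--Schwarz inequality the worst case sensitivity is
\beq
\Delta_j\equiv\max\frac{|\delta m_j|}{2\rho\,m_j}=\frac1{m_j}\Big(\sum_kw_k|u_j^\dagger v_k|^2\Big)^{1/2}.
\label{Delta}
\eeq
\emph{Let $\hat V$ be the Dirac matrix with its columns normalised to unit length. Then $\Delta_j=\|\hat V^{-1}u_j\|$, and}
\beq
m_1\le w_3\le\Delta_1^2m_1,\qquad m_1+m_2\le w_2+w_3\le\Delta_1^2m_1+\Delta_2^2m_2 .
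\label{converse}
\eeq

To prove this, write $V=(v_1,v_2,v_3)$. Then $VV^Tu_j^*=m_ju_j$ gives $(V^{-1}u_j)_k=u_j^\dagger v_k/m_j$, and the formula for $\Delta_j$ follows from Eq.~\ref{Delta}. The lower bounds in Eq.~\ref{converse} are contained in Eq.~\ref{spectrum}.

For the upper bounds, note that $R_{kj}=u_j^\dagger v_k/\sqrt{m_j}$ is a complex orthogonal matrix \cite{ci}. Define three vectors $v_j'$ with components $(v_j')_k=\sqrt{w_k}\,R_{kj}$. They satisfy
\beq
\sum_jv_j'v_j'^{\,T}={\rm diag}(w_1,w_2,w_3),\qquad\|v_j'\|^2=\Delta_j^2m_j .
\eeq
This is a see-saw sum in which the $w_k$ play the role of masses. By Eq.~\ref{spectrum}, $w_3$ is at most the smallest of the numbers $\Delta_j^2m_j$, and $w_2+w_3$ is at most the sum of the two smallest. This proves Eq.~\ref{converse}. All four bounds are attained for orthogonal columns, the case known as form dominance \cite{form}.

With $\Delta=\max(\Delta_1,\Delta_2)$, and using $\sum_kw_k\ge\sum_jm_j$ and $2w_2\ge m_1+m_2$, we obtain
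\beq
\frac{\ep}{1+\ep}\le\Delta^2\,\frac{m_1+m_2}{m_1+m_2+m_3},\qquad
\frac{w_3}{w_2}\le\frac{2\Delta^2m_1}{m_1+m_2}.
\label{necessary}
\eeq
At bounded sensitivity, $m_1\ll m_2\ll m_3$ therefore forces $w_3\ll w_2\ll w_1$. In the other direction, $\Delta_j\le\|\hat V^{-1}\|$ for any heavy masses, so there is no tuning unless the column directions are close to linear dependence. The observed hierarchy is mild, and so is the constraint in practice: for $m_1\ll m_2$, Eq.~\ref{necessary} forces $\ep<1$ when $\Delta<1.8$.

\section{TWO EXAMPLES}
\label{sec:ex}

The numbers in this section follow by inserting the central values quoted in the Introduction.

\subsection{A texture zero in the dominant column}

Let $d=0$ and $\ep<1$. For any $N$, Eq.~\ref{region} gives
\beq
\sin2\theta_{13}\le\ep .
\eeq
The measured reactor angle thus requires $\ep\ge0.29$.

If also $\et<1$, the solar angle can be included. The texture zero reads $\sum_jU_{ej}\,u_j^\dagger n=0$. Eq.~\ref{cap} gives $|u_3^\dagger n|\ge\cos\phi$ and $|u_2^\dagger n|\le\sin\phi$. Since $n$ is orthogonal to $(v_1\times v_2)^*$, Eq.~\ref{dualcap} gives $|u_1^\dagger n|\le\sin\tilde\phi$. Therefore
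\beq
\tan\theta_{13}\le s_{12}\tan\phi+c_{12}\frac{\sin\tilde\phi}{\cos\phi}.
\label{reactor}
\eeq
This requires $\ep\ge0.37$ for $\et=0.1$, and $\ep\ge0.50$ as $\et\to0$.

For $N=2$ the texture zero fixes the single complex angle $\omega$ of the matrix $R$ \cite{ir}. Its link to dominance was discussed in \cite{k13}, and it has a simple exact form in the present variables. We have
\beq
v_1=\sqrt{m_3}\cos\omega\;u_3+\sqrt{m_2}\sin\omega\;u_2,\qquad
\pm v_2=-\sqrt{m_3}\sin\omega\;u_3+\sqrt{m_2}\cos\omega\;u_2 .
\eeq
With $r=m_2/m_3$ and $\gamma=\angle(u_3,v_1)$, taking norms gives $\ep=r\cos^2\gamma+r^{-1}\sin^2\gamma$. The condition $d=0$ gives $\tan\gamma=\tan\theta_{13}/s_{12}$. Hence, independently of all phases,
\beq
\tan^2\theta_{13}=s_{12}^2\,\frac{r(\ep-r)}{1-\ep r}.
\label{sumrule}
\eeq
The angle vanishes at $\ep=r$, as in constrained sequential dominance \cite{csd}. So $\theta_{13}\gtrsim m_2/m_3$ describes generic couplings and is not a strict bound.

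The data give $r=0.172$ and $\ep=0.56$, so the dominance ratio is more than three times the mass ratio. By Section~\ref{sec:conv} the expansion of $m_3$ and $P_3$ still converges. It continues to do so after adding any right-handed neutrinos of total weight below $0.43\,w_1$.

\subsection{The Littlest Seesaw with a third right-handed neutrino}

The Littlest Seesaw \cite{ls} has
\beq
v_1=\sqrt{m_a}\,(0,1,1)^T,\qquad v_2=\sqrt{m_b}\,e^{i\pi/3}(1,3,1)^T,
\eeq
with $m_a\approx26.6$ meV and $m_b\approx2.7$ meV. Here $v_1\times v_2$ is proportional to $(-2,1,-1)$ and has squared norm $6m_am_b$, so $\Theta^0=35.26^\circ$. The JUNO result corresponds to $\Theta=(34.4\pm0.4)^\circ$.

Now keep $m_a$ and $m_b$ fixed, and add a third column of arbitrary direction and phases. From Eq.~\ref{eps},
\beq
\et\le\frac{(2m_a+11m_b)\,w_3}{6m_am_b}\approx\frac{w_3}{5.2\ {\rm meV}} .
\eeq
By Eq.~\ref{solar}, reaching the JUNO central value requires $\et\ge0.03$, and hence $w_3\ge0.15$ meV. No third right-handed neutrino of smaller weight can account for the shift, whatever its couplings.

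\section{CONCLUSIONS}

I have given exact versions of the statements that make up sequential dominance; Table~\ref{table1} compares them with earlier results. For any number of right-handed neutrinos, the possible spectra and the possible directions of the heaviest state are determined completely. The cofactor matrix carries the bounds over to the lightest state and the solar angle. The expansion of the heaviest state converges in the optimal range $\ep<1$, and that of all oscillation parameters converges if also $\et<1$. This range is needed, since the measured reactor angle requires $\ep$ of about one half or more in models with a dominant texture zero and small $\et$. For three right-handed neutrinos, sequential dominance is also the only way to obtain a strong hierarchy that is insensitive to small changes in the Dirac columns.

\begin{table}[htb]
\caption{Earlier results and their replacements.}
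\label{table1}
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Quantity & Earlier result & This paper\\
\hline
Masses & Necessary conditions, $N\le3$ \cite{egn} & Necessary and sufficient, Eq.~\ref{spectrum}\\
$\theta_{23},\theta_{13}$ & First corrections \cite{abk} & Exact region, Eq.~\ref{region}\\
$\theta_{12}$ & First corrections \cite{abk} & Optimal error bound, Eq.~\ref{solar}\\
Convergence & $\ep<1/2$, from \cite{kato} & $\ep<1$, optimal\\
Naturalness & Dominance sufficient \cite{review} & Also necessary for $N=3$, Eq.~\ref{necessary}\\
\hline
\end{tabular}
\end{table}

\end{document}
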